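\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coll}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\title{Degenerate solutions of the metrisability equations:\\ sharp bounds in every dimension and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that a projective structure in $n$ dimensions whose metrisability equations have only degenerate solutions admits at most $n(n-1)/2$ independent ones, as conjectured by Contatto. The same bound holds for every non-flat structure with $n\geq3$, and the structures attaining it are Newtonian. The problem is then solved for each rank. If all local solutions have rank at most $r<n$, the largest possible dimension of the solution space is $\max\{r(r+1)/2,\ s(n-1-s)\}$, where $s=\lfloor r/2\rfloor$. The sharp bounds for arbitrary linear spaces of solutions of bounded rank are also given.
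\end{abstract}

\section{Introduction}

Let $[\nabla]$ be a projective structure on a smooth connected manifold $M$ of dimension $n\geq3$. We take $\nabla$ to be special, that is, torsion-free and preserving a volume density. The metrics whose Levi-Civita connections belong to $[\nabla]$ correspond to the non-degenerate symmetric solutions of the \textit{metrisability equations} \cite{EM}
\begin{equation}\label{meteq}
\nabla_a\sigma^{bc}=\delta^b_a\mu^c+\delta^c_a\mu^b .
\end{equation}
We denote by $\Sol(U)$ the vector space of all solutions on an open set $U$, degenerate or not, and by $W$ the projective Weyl tensor. The structure is \textit{flat} if $W$ vanishes identically.

A structure can have many solutions and still fail to be metrisable. Dunajski and Eastwood \cite{DE} gave three-dimensional examples with three solutions, all degenerate. Contatto \cite[Section 4.4]{Con} extended one of them to an example with $n(n-1)/2$ degenerate solutions in $n$ dimensions. He proved that the solutions of rank $r<n$ \textit{with a prescribed kernel} span a space of dimension at most $r(r+1)/2$, and conjectured that the bound $n(n-1)/2$ holds with no condition on the kernel. This is known for $n=2$ by Bryant, Dunajski and Eastwood \cite[Lemma 4.3]{BDE}, and for $n=3$ by Eastwood \cite[Theorem 4]{East}. We know of no proof for any $n\geq4$. For metrics of non-constant curvature there is the smaller bound $(n-1)(n-2)/2+1$, due to Mike\v{s} (see \cite[Section 1]{KM}).

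Our first result proves the conjecture and identifies the extremal structures. We call a projective structure \textit{Newtonian} on a coordinate domain $(x^1,\dots,x^{n-1},t)$ if it contains a connection whose only non-zero symbols are $\Gamma^i_{tt}=-G^i(t,x)$. Its paths are then the solutions of $d^2x^i/dt^2=G^i(t,x)$.

\begin{theo}\label{thmA}
\begin{enumerate}
\item If $[\nabla]$ is not flat, then $\dim\Sol(M)\leq n(n-1)/2$.
\item If $\dim\Sol(M)>(n-1)(n-2)/2+1$, then $[\nabla]$ is Newtonian near every point where $W\neq0$. Conversely, a non-flat Newtonian structure has exactly $n(n-1)/2$ independent solutions, and all its solutions are degenerate.
\item If every element of $\Sol(M)$ is everywhere degenerate, then $\dim\Sol(M)\leq n(n-1)/2$, whether or not $[\nabla]$ is flat.
\end{enumerate}
\end{theo}

It is then natural to ask whether the kernel condition can be removed from Contatto's theorem for every rank. The main theorem gives the exact answer.

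\begin{theo}\label{thmB}
Let $1\leq r<n$ and $s=\lfloor r/2\rfloor$. Suppose that every solution of (\ref{meteq}) on an open subset of $M$ has rank at most $r$ at each point. Then
\[
\dim\Sol(M)\leq\max\Big\{\frac{r(r+1)}{2},\ s(n-1-s)\Big\}.
\]
For every $n$ and $r$, equality is attained by a polynomial connection on $\R^n$.
\end{theo}

Thus the bound $r(r+1)/2$ survives precisely when $s(n-1-s)\leq r(r+1)/2$. It first fails for $n=6$ and $r=2$.

One may also impose the rank condition only on a subspace of $\Sol(M)$. For $r\leq m$ set
\begin{equation}\label{defd}
d(m,r)\equiv\max_{0\leq j\leq r/2}\Big[\frac{j(j+1)}2+j(m-j)+\frac{(r-2j)(r-2j+1)}2\Big].
\end{equation}

\begin{theo}\label{thmC}
Let $V\subset\Sol(M)$ be a linear subspace whose elements have rank at most $r<n$ at each point. Then $\dim V\leq d(n+1,r)$ if $[\nabla]$ is flat, and $\dim V\leq d(n-1,r)$ otherwise. Both bounds are sharp. In particular, a linear space of degenerate solutions has dimension at most $n(n-1)/2$, except for flat structures with $n=3$ or $n=5$, where the maxima are $4$ and $11$.
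\end{theo}

The idea of treating the values of the solutions as a space of symmetric matrices of bounded rank comes from Eastwood's proof for $n=3$. Section \ref{secAlg} develops the linear algebra that we need, including a bound for spaces of invariants of a group. Section \ref{secWeyl} gives the pointwise restrictions imposed by $W$. In Section \ref{secKer} we show that a generic covector annihilated by some solutions at one point gives a common kernel on an open set, which makes those solutions invariants of a holonomy group. The theorems are proved in Section \ref{secProof}, using the examples of Section \ref{secEx} for sharpness.

\section{Spaces of symmetric tensors of bounded rank}\label{secAlg}

Let $E$ be a finite-dimensional real vector space. We regard $\sigma\in S^2E$ both as a symmetric form on $E^*$ and as a map $E^*\to E$, and write $u\odot v\equiv u\otimes v+v\otimes u$. A \textit{square} is a non-zero tensor $b\otimes b$. \textit{Generic} means belonging to a non-empty Zariski-open set.

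For a subspace $V\subset S^2E$, let $\rk V$ be the largest rank of its elements and $\supp V\subset E$ the sum of their images. For $\varphi\in E^*$ define
\[
V\varphi\equiv\{\sigma\varphi:\sigma\in V\},\quad V_\varphi\equiv\{\sigma\in V:\sigma\varphi=0\},\quad c(V)\equiv\max_\varphi\dim V\varphi .
\]
We call $\varphi$ \textit{regular} if $\dim V\varphi=c(V)$ and $V\varphi\not\subset\ker\varphi$. If $V\neq0$, a generic covector is regular.

Given $\sigma,\tau\in S^2E$, split $E^*=L\oplus K$ with $K=\ker\sigma$. For small $t$, the rank of $\sigma+t\tau$ is $\rk\sigma$ plus the rank of the Schur complement
\begin{equation}\label{schur}
t\,\tau_{KK}-t^2\,\tau_{KL}(\sigma_{LL}+t\tau_{LL})^{-1}\tau_{LK}.
\end{equation}
In particular, $\rk(\sigma+t\tau)\geq\rk\sigma+\rk\tau_{KK}$ for small $t\neq0$. Arguments of this kind go back to Flanders \cite{Fla}.

\begin{lemma}\label{lemAlg}
Let $V\neq0$, $\rk V\leq r$ and $c=c(V)$, and let $\varphi$ be regular.
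\begin{enumerate}
\item[(i)] $\dim V=c+\dim V_\varphi$, and $\supp V_\varphi$ lies in the $(c-1)$-dimensional space $V\varphi\cap\ker\varphi$. Hence $\dim V\leq c(c+1)/2$.
\item[(ii)] If $c>r$, then $r\geq2$ and $\rk V_\varphi\leq r-2$.
\item[(iii)] If $\sigma\in V$ is semidefinite of rank $r$, then $\supp V=\im\sigma$.
\item[(iv)] If $r=3$ and $3<c<\dim\supp V$, then $V_\varphi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\tau_1\varphi,\dots,\tau_c\varphi$ be a basis of $V\varphi$, and take $\sigma\in V_\varphi$ and $\psi\in E^*$. For small $t$ the vectors $\tau_i(\varphi+t\psi)$ are independent, so they span $V(\varphi+t\psi)$. This space contains $\sigma(\varphi+t\psi)=t\sigma\psi$. Letting $t\to0$ gives $\sigma\psi\in V\varphi$. Also $\varphi(\sigma\psi)=0$ by symmetry.

(ii) Suppose that $\sigma\in V_\varphi$ has rank at least $r-1$; for $r=1$ one can take $\sigma=0$. Its kernel $K$ contains $\varphi$, and $\tau(\varphi,\varphi)\neq0$ for some $\tau\in V$. By (\ref{schur}), $\rk\sigma=r-1$ and every element of $V$ has rank at most one on $K$. A linear space of symmetric forms of rank at most one has dimension at most one. So the image of $V\varphi$ in $K^*=E/\im\sigma$ is at most a line, and $c\leq r$.

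(iii) For $\tau\in V$ the expression (\ref{schur}) vanishes for all small $t$. Thus $\tau_{KK}=0$, and then $\tau_{LK}=0$ because $\sigma_{LL}$ is definite.

(iv) Suppose that $\dim V>c$. By (ii), for every regular $\psi$ the space $V$ contains a square $b\otimes b$ with $\psi(b)=0$. Hence it contains infinitely many non-proportional squares. By (iii), $V$ has no semidefinite element of rank three. So all these $b$ lie in a plane $B$, and $S^2B\subset V$.

If $\tau\in V$ were non-zero on $B^\perp$, then by (\ref{schur}) adding a small multiple of $\pm\tau$ to a positive element of $S^2B$ would give a semidefinite element of rank three. Therefore $V/S^2B\subset B\otimes(\supp V/B)$. Its elements have rank at most one, since otherwise $V$ would contain an element of rank four. A linear space of tensors of rank at most one has a common first or second factor. Here the second factors span $\supp V/B$, which is not a line, so $V/S^2B=b\otimes(\supp V/B)$ for some $b\in B$. Then $V\supset b\odot\supp V$ and $c=\dim\supp V$, a contradiction.
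\end{proof}

For $m=\dim E$ the next statement is Meshulam's theorem \cite{Mesh}; see \cite{LR,dSP} for the extremal and near-extremal spaces.

\begin{coll}\label{corMesh}
If $\rk V\leq r\leq m$ and $c(V)\leq m$, then $\dim V\leq d(m,r)$.
\end{coll}
\begin{proof}
If $c(V)\leq r$, use Lemma \ref{lemAlg}(i). Otherwise $c(V_\varphi)\leq m-1$ and $\rk V_\varphi\leq r-2$ for regular $\varphi$, so $\dim V\leq m+d(m-1,r-2)$ by induction on $r$. Replacing $j$ by $j+1$ in (\ref{defd}) shows that this is at most $d(m,r)$.
\end{proof}

The bracket in (\ref{defd}) is the dimension of $A\odot\R^m+S^2C$, where $A\cap C=0$, $\dim A=j$ and $\dim C=r-2j$. This space has rank at most $r$, so the bound is attained in $S^2\R^m$.

Spaces of invariants obey a better bound. With $s=\lfloor r/2\rfloor$, define
\[
N(m,r)\equiv\max\{r(r+1)/2,\ s(m-s)\},
\]
which is non-decreasing in $m$.

\begin{lemma}\label{lemStep}
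Suppose that $\rk V\leq r<c<\dim\supp V$, where $c=c(V)$, and that $\dim V_\varphi\leq N(c-1,r-2)$ for some regular $\varphi$. Then $\dim V\leq N(c+1,r)$.
\end{lemma}
\begin{proof}
Put $m=c+1$. If $r=2$ or $3$, then $V_\varphi=0$ by Lemma \ref{lemAlg}(ii) or (iv), and $\dim V=m-1=s(m-s)$. Let $r\geq4$. Since
\[
m-1+(s-1)(m-1-s)=s(m-s),
\]
it remains to bound $m-1+(r-1)(r-2)/2$. For $m\leq2r$ this is at most $r(r+1)/2$. For $m>2r$ it is at most $s(m-s)$, because
\[
(s-1)(m-1-s)\geq(s-1)(2r-s)\geq(r-1)(r-2)/2 .
\]
The last inequality reads $3s\geq2s-1$ for $r=2s$, and $s^2\geq2$ for $r=2s+1$.
\end{proof}

We call $V$ \textit{closed} if it is the space $(S^2E)^G$ of all invariants of some subgroup $G\subset GL(E)$. A closed space is also closed in $S^2(\supp V)$. If $V$ is closed, so is $V_\varphi$ for any $\varphi$: add to $G$ the invertible maps $1+u\otimes\varphi$, which all fix $\sigma$ exactly when $\sigma\varphi=0$.

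\begin{prop}\label{propInv}
Let $G\subset GL(E)$ be a subgroup and $m=\dim E$.
\begin{enumerate}
\item[(i)] If $V\subset(S^2E)^G$ and $c(V)=m$, then $g^2=1$ for all $g\in G$.
\item[(ii)] If $V=(S^2E)^G$ and $\rk V\leq r$, then $\dim V\leq N(m,r)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Invariance gives $\sigma(\varphi,\varphi\circ g)=\sigma(\varphi\circ g^{-1},\varphi)$. So $\varphi\circ(g-g^{-1})$ annihilates $V\varphi$, which equals $E$ for generic $\varphi$.

(ii) We use induction on $r$ and may assume $\supp V=E$. If $c=c(V)\leq r$, apply Lemma \ref{lemAlg}(i). Let $c>r$. If $c=m$, then $G$ consists of involutions, so it is simultaneously diagonalisable and fixes a positive definite tensor. This contradicts $r<m$. Hence $c\leq m-1$. For regular $\varphi$ the space $V_\varphi$ is closed, has rank at most $r-2$, and has support of dimension at most $c-1$. The induction hypothesis and Lemma \ref{lemStep} give $\dim V\leq N(c+1,r)\leq N(m,r)$.
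\end{proof}

\section{Metrisability equations and the Weyl tensor}\label{secWeyl}

From now on we omit indices, so that (\ref{meteq}) reads $\nabla_u\sigma=u\odot\mu$. The curvature of a special connection is
\[
R(u,v)w=W(u,v)w+P(v,w)u-P(u,w)v,
\]
where $P$ is symmetric, and $W$ is totally trace-free and satisfies the first Bianchi identity.

We use the prolongation of Eastwood and Matveev \cite[Theorem 3.1]{EM}. The solutions of (\ref{meteq}) correspond bijectively to the parallel sections $(\sigma,\mu,\rho)$ of a linear connection on $S^2TM\oplus TM\oplus\R$, and $\nabla_u\mu-\rho u$ is pointwise linear in $\sigma$. Thus, on a connected set, a solution is determined by $(\sigma,\mu,\rho)$ at one point.

In the flat case this connection is the symmetric square of the flat tractor connection. In a projective chart the solutions are then the elements $H\in S^2\R^{n+1}$, the value at $[x]$ being, up to scale, the image of $H$ in $S^2(\R^{n+1}/\R x)$. At a generic point this image has rank $\min\{\rk H,n\}$. Moreover, $\Sol(M)$ is the space of invariants of the holonomy group in $S^2\R^{n+1}$.

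Commuting derivatives in (\ref{meteq}) gives $R(u,v)\cdot\sigma=v\odot\nabla_u\mu-u\odot\nabla_v\mu$. Evaluating this twice on a covector that annihilates $u$ and $v$, we obtain the following form of the usual integrability condition \cite{EM,DE}:
\begin{equation}\label{key}
\sigma\big(\varphi,\ \varphi\circ W(u,v)\big)=0\qquad\text{whenever}\quad\varphi(u)=\varphi(v)=0 .
\end{equation}
Here $W$ can be replaced by $R$. We call $\varphi\in T^*_pM$ \textit{curved} if $\varphi(W(u,v)w)\neq0$ for some $u,v,w\in\ker\varphi$.

\begin{lemma}\label{lemCurved}
If $W(p)\neq0$, a generic covector at $p$ is curved.
\end{lemma}
\begin{proof}
The condition is Zariski-open. Suppose that no covector is curved. Then $W(v,u)u\in\spn(u,v)$ for all $u,v$. So the map $v\mapsto W(v,u)u$ is scalar on $T_pM/\R u$, and the scalar is zero because $W$ is trace-free. Hence $W(v,u)u=\beta(v,u)u$ with $\beta$ bilinear. Polarising in $u$ and taking a trace gives $(n+1)\beta=0$. Therefore $W$ is totally skew, and it vanishes by the Bianchi identity.
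\end{proof}

For a space $V$ of solutions, $V(p)\subset S^2T_pM$ denotes the space of their values at $p$.

\begin{prop}\label{propEval}
Let $U$ be connected, $V=\Sol(U)$, and $W(p)\neq0$ at some $p\in U$. Then the evaluation $V\to V(p)$ is injective and $c(V(p))\leq n-1$.
\end{prop}
\begin{proof}
For curved $\varphi$ choose $u,v\in\ker\varphi$ such that $\psi=\varphi\circ W(u,v)$ is independent of $\varphi$. By (\ref{key}), $\psi$ annihilates $V(p)\varphi$, so $c(V(p))\leq n-1$.

Suppose that $\sigma(p)=0$. In normal coordinates $x$ centred at $p$ we have $\sigma=x\odot\mu(p)+O(|x|^2)$. Apply (\ref{key}) near $p$, giving $\varphi,u,v$ constant components. The linear term is $\varphi(x)\psi(\mu)+\varphi(\mu)\psi(x)=0$. Thus $\varphi(\mu)=0$ for all curved $\varphi$, and $\mu(p)=0$. Now $\sigma=\rho(p)\,x\otimes x+O(|x|^3)$, and the quadratic term is $\rho(p)\varphi(x)\psi(x)=0$. So $\rho(p)=0$ and $\sigma=0$.
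\end{proof}

The case of equality needs a closer look.

\begin{lemma}\label{lemY}
Let $n\geq4$, $T=T_pM$ and $W(p)\neq0$. Let $V\subset S^2T$ satisfy (\ref{key}), with $c(V)=n-1$ and $\supp V=T$. Then the endomorphisms $Y$ such that $Y\sigma$ is skew for all $\sigma\in V$ form a line, spanned by a trace-free $Y$ of rank two. The subspace $V^0\equiv\{\sigma\in V:Y\sigma=0\}$ has codimension one, lies in $S^2(\ker Y)$, and satisfies $V^0\varphi=\ker Y$ for generic $\varphi$.
\end{lemma}
\begin{proof}
For $\theta\in\Lambda^3T$ put $q(\varphi)(\theta)=\varphi\circ W(\iota_\varphi\theta)$. This is a non-zero quadratic polynomial in $\varphi$ with values in $\Lambda^3T^*\otimes T^*$. By (\ref{key}), the covectors $q(\varphi)(\theta)$ annihilate $V\varphi$, which is generically a hyperplane. So $q$ has rank one, and by unique factorisation
\[
q(\varphi)=f(\varphi)\otimes\psi(\varphi),\qquad \sigma(\varphi,\psi(\varphi))=0\quad(\sigma\in V),
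\]
where $f$ and $\psi$ are homogeneous polynomials and the components of $\psi$ are coprime.

Since $\iota_\varphi^2=0$, we have $\varphi\wedge f(\varphi)=0$, so $f$ is not constant when $n\geq4$. Nor is $\psi$ constant, since $\supp V=T$. Hence both are linear. Write $\psi(\varphi)=\varphi\circ Y$. Then $Y\sigma$ is skew for all $\sigma\in V$, and $\rk Y\geq2$ by coprimality. If $Y'$ has the same skewness property, then $\varphi\circ Y'$ is proportional to $\varphi\circ Y$ for generic $\varphi$, and coprimality gives $Y'\in\R Y$.

By exactness of the Koszul complex, $f(\varphi)=\varphi\wedge F$ for a constant two-form $F\neq0$. Thus $\varphi(W(u,v)w)=F(u,v)\varphi(Yw)$ for $u,v\in\ker\varphi$, that is, $W(u,v)w-F(u,v)Yw\in\spn(u,v)$. A skew bilinear map $B$ with $B(u,v)\in\spn(u,v)$ has the form $\xi(u)v-\xi(v)u$, where $\xi(u)$ is the scalar by which $B(u,\cdot)$ acts on $T/\R u$. Therefore
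\[
W(u,v)w=F(u,v)Yw+\xi(u,w)v-\xi(v,w)u
\]
for a bilinear $\xi$. The trace in $w$ gives $\xi(v,u)-\xi(u,v)=\kappa F(u,v)$, where $\kappa=\tr Y$. The Bianchi identity then becomes
\[
F\wedge\big(\varphi\circ(Y+\kappa)\big)=0\qquad\text{for all }\varphi .
\]
The covectors $\alpha$ with $F\wedge\alpha=0$ form a space of dimension at most two, so $\rk(Y+\kappa)\leq2$.

The set of complex eigenvalues of $Y$ is symmetric about zero. Indeed, if $\omega\neq0$ and $\omega\circ Y=\nu\omega$, then $Y\sigma\omega=-\nu\sigma\omega$, and $\sigma\omega\neq0$ for some $\sigma\in V$. Suppose that $\kappa\neq0$. Then $-\kappa$ has multiplicity at least $n-2$, another eigenvalue is $\kappa$, and the trace forces the last one to be $(n-2)\kappa$. Its negative is not an eigenvalue when $n\geq4$. Hence $\kappa=0$ and $\rk Y=2$.

Finally, $Y\sigma$ belongs to the line $\Lambda^2(\im Y)$, and it is non-zero for some $\sigma\in V$ because $\supp V=T$. So $V^0$ has codimension one, and $c(V^0)\geq n-2=\dim\ker Y$.
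\end{proof}

\section{Geometric properties of the kernel}\label{secKer}

For a single degenerate solution, Contatto \cite[Section 4.4]{Con} observed that $\mu$ lies in the image of $\sigma$, and that (\ref{meteq}) closes once a kernel is given. We need the following version, in which one connection serves a whole space of solutions.

\begin{lemma}\label{lemD}
Let $U$ be connected, and let $V\subset\Sol(U)$ be a subspace annihilating a nowhere vanishing smooth one-form $\omega$. Then there is a connection
\[
D_uv=\nabla_uv+\lambda(v)u
\]
on $TU$ for which all elements of $V$ are parallel. Every $D$-parallel symmetric tensor solves (\ref{meteq}). If $U$ is simply connected and $c(V(p))=\dim\supp V(p)$ at some $p$, then the bundle $\supp V$ has a $D$-parallel frame.
\end{lemma}
\begin{proof}
Differentiating $\sigma\omega=0$ gives $\sigma\nabla_u\omega+\omega(u)\mu+\omega(\mu)u=0$. Applying $\omega$ shows that $\omega(\mu)=0$. Choose a vector field $u_0$ with $\omega(u_0)=1$ and put $\lambda=\nabla_{u_0}\omega$. Then $\mu=-\sigma\lambda$ for all $\sigma\in V$. The first two claims follow from the identity $D_u\sigma=\nabla_u\sigma+u\odot\sigma\lambda$.

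The support of a space of parallel tensors is a parallel subbundle. Under the last hypothesis, its holonomy group is connected, and consists of involutions by Proposition \ref{propInv}(i). So it is trivial.
\end{proof}

The next lemma produces a common kernel from a condition imposed at one point.

\begin{lemma}\label{lemProp}
Let $U$ be connected, $V=\Sol(U)\neq0$, and suppose that $c(V(x))$ is constant on $U$. Let $\varphi\in T_p^*U$ be curved and regular for $V(p)$, and set $V_1=\{\sigma\in V:\sigma(p)\varphi=0\}$. Then there is a non-empty open set $U'\subset U$ such that, at each $x\in U'$, the space $V_1(x)$ annihilates a covector that is regular for $V(x)$.
\end{lemma}
\begin{proof}
Choose $u_0,v_0,w_0\in\ker\varphi$ such that $\psi=\varphi\circ W(u_0,v_0)$ satisfies $\psi(w_0)=1$. By (\ref{key}), $\psi$ vanishes on $V(p)\varphi$, which contains $\supp V_1(p)$ by Lemma \ref{lemAlg}(i). So $V_1(p)$ annihilates both $\varphi$ and $\psi$. For $w$ near $w_0$ put
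\[
\varphi_w=\varphi-\frac{\varphi(w)}{\psi(w)}\,\psi .
\]
Then $\varphi_w(w)=0$, and $V_1(p)$ annihilates $\varphi_w$. Choose $u_w,v_w\in\ker\varphi_w$ depending continuously on $w$ and equal to $u_0,v_0$ at $w_0$. Transport $\varphi_w,u_w,v_w$ in parallel along the geodesic $\gamma(t)=\exp_p(tw)$.

Let $\sigma\in V_1$. Since $\varphi_w(\dot\gamma)=0$, equation (\ref{meteq}) gives $\nabla_{\dot\gamma}(\sigma\varphi_w)=\varphi_w(\mu)\dot\gamma$. Hence $\sigma\varphi_w=h(t)\dot\gamma$ for some function $h$, and (\ref{key}) becomes
\[
h(t)\,\varphi_w\big(W(u_w,v_w)\dot\gamma\big)=0 .
\]
The second factor is independent of $\sigma$ and equals $1$ at $(w,t)=(w_0,0)$. So $\sigma\varphi_w=0$ on a neighbourhood of $(w_0,0)$ which does not depend on $\sigma$. The corresponding points $\gamma(t)$ with $t>0$ small fill an open set. Since $c(V(x))$ is constant, regularity is an open condition in $T^*U$, so the transported $\varphi_w$ are regular if the neighbourhood is small enough.
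\end{proof}

\begin{prop}\label{propTop}
Let $U$ be connected and $V=\Sol(U)$. If $W(x)\neq0$ and $c(V(x))=n-1$ for all $x\in U$, then some open subset of $U$ carries a solution which has rank at least $n-1$ at some point.
\end{prop}
\begin{proof}
For $n=3$ this follows from Lemma \ref{lemAlg}(ii). Let $n\geq4$. We restrict $V$ to a ball on which $\dim\supp V(x)$ is constant. If the support is a hyperplane, Lemma \ref{lemD} gives a $D$-parallel frame of it, and the sum of the squares of the frame is a solution of rank $n-1$.

Suppose now that $\supp V(x)=T_xM$. Lemma \ref{lemY} gives a smooth field $Y$ on the ball. Put $E_0=\ker Y$. We first show that
\begin{equation}\label{claim}
\sigma\in V,\quad (Y\sigma)(p)=0\quad\Longrightarrow\quad\nabla(Y\sigma)(p)=0 .
\end{equation}

Let $V^0\subset V(p)$ be as in Lemma \ref{lemY}. Call $w\in T_pM$ \textit{good} if $w$ and $Yw$ are independent and some covector $\varphi$ vanishing on both satisfies $V^0\varphi=E_0$. Good vectors form an open set. To see that it is non-empty, take any $\varphi$ with $V^0\varphi=E_0$. It does not vanish on $E_0$, so the space $\ker\varphi\cap\ker(\varphi\circ Y)$, of dimension at least $n-2\geq2$, is not contained in $E_0$. It cannot lie in an eigenspace of non-zero eigenvalue either, since $Y$ is trace-free of rank two. So it contains a vector that is not an eigenvector, and this vector is good.

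Let $w$ be good and $Z=\nabla_wY$. For every $\sigma\in V$ the tensor
\begin{equation}\label{derY}
\nabla_w(Y\sigma)=Z\sigma+Yw\otimes\mu+Y\mu\otimes w
\end{equation}
is skew. Evaluating it twice on a covector $\varphi$ that vanishes on $w$ and $Yw$ gives $\sigma(\varphi,\varphi\circ Z)=0$. For generic such $\varphi$, and hence for all of them, $\varphi\circ Z$ therefore vanishes on $E_0$. This means that $ZE_0\subset\spn(w,Yw)$.

Now let $\sigma(p)\in V^0$. Its image lies in $E_0$, so $Z\sigma=w\otimes u_1+Yw\otimes u_2$ at $p$, with $u_1,u_2\in E_0$. The vanishing of the symmetric part of (\ref{derY}) reads
\[
w\odot(u_1+Y\mu)+Yw\odot(u_2+\mu)=0 .
\]
Hence $u_2+\mu=kw$ and $u_1+Y\mu=-kYw$ for some $k\in\R$. In particular, $\mu\in E_0+\R w$ for an open set of vectors $w$. As $E_0$ has codimension two, $\mu\in E_0$. It follows that $k=0$, $u_2=-\mu$ and $u_1=Y\mu=0$. So (\ref{derY}) vanishes for all good $w$, which proves (\ref{claim}).

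Shrink the ball so that $Y\tau$ is nowhere zero for some $\tau\in V$. For any $\sigma\in V$ we have $Y\sigma=fY\tau$ with $f$ smooth. Applying (\ref{claim}) to $\sigma-f(p)\tau$ gives $df(p)=0$ at every $p$. Thus the subspace of $V$ defined by $(Y\sigma)(p)=0$ does not depend on $p$.

This subspace has support $E_0$ and satisfies the hypotheses of Lemma \ref{lemD}. So $E_0$ has a $D$-parallel frame, and there is a semidefinite solution with image $E_0$, of rank $n-2$. Together with $V$ it spans a space of solutions whose support is larger than $E_0$. By Lemma \ref{lemAlg}(iii), this space has rank at least $n-1$.
\end{proof}

\section{Degree of mobility of degenerate solutions}\label{secProof}

\noindent{\bf Proof of Theorem \ref{thmA}.}
Let $V=\Sol(M)$. Part 1 follows from Proposition \ref{propEval} and Lemma \ref{lemAlg}(i), applied at a point where $W\neq0$.

For part 3 only the flat case remains. There $V$ is a closed subspace of $S^2\R^{n+1}$ of rank at most $n-1$, so $\dim V\leq N(n+1,n-1)$ by Proposition \ref{propInv}. This equals $n(n-1)/2$, because $s\leq(n-1)/2$ gives $s(n+1-s)\leq(n-1)(n+3)/4\leq n(n-1)/2$.

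For part 2, let $\dim V>(n-1)(n-2)/2+1$ and $W(p)\neq0$. Then $c(V(p))=n-1$ by Proposition \ref{propEval} and Lemma \ref{lemAlg}(i). We claim that $\supp V(p)$ is a hyperplane. For $n\geq4$, Lemma \ref{lemY} would otherwise give $\dim V\leq(n-1)(n-2)/2+1$. For $n=3$ we have $\dim V(p)=3$. By Lemma \ref{lemAlg}(i), each regular covector is annihilated by a square in $V(p)$, so there are infinitely many non-proportional squares. The squares of three independent vectors would give $c(V(p))=3$. Hence $V(p)=S^2B$ for a plane $B$, and the claim follows.

Thus $E=\supp V$ is a hyperplane distribution near $p$. Lemma \ref{lemD} gives a local frame $w_1,\dots,w_{n-1}$ of $E$ with
\[
\nabla_uw_i=\nu_iu,\qquad\nu_i=-\lambda(w_i).
\]
Then $[w_i,w_j]=\nu_jw_i-\nu_iw_j$, so $E$ is integrable and $\lambda([w_i,w_j])=0$. Also $R(u,v)w_i=u(\nu_i)v-v(\nu_i)u$, so the symmetry of the Ricci tensor gives $w_i(\nu_j)=w_j(\nu_i)$. Hence $d\lambda$ vanishes on $E$, and locally $\lambda|_E=df|_E$ for some function $f$.

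The fields $e^{-f}w_i$ are parallel for the special connection $\hat\nabla_uv=\nabla_uv+df(u)v+df(v)u$. They commute, so they equal $\p_i$ in some coordinates $(x^i,t)$. Only the symbols $\hat\Gamma^i_{tt}$ and $\hat\Gamma^t_{tt}$ can be non-zero. Since $\hat\nabla$ is special, $\hat\Gamma^t_{tt}\,dt$ is closed, and a change of $t$ removes it. So the structure is Newtonian.

Conversely, for a Newtonian connection the $n(n-1)/2$ tensors $\p_i\odot\p_j$ are parallel and annihilate $dt$. In the non-flat case they span all solutions, by part 1.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}.}
The hypothesis excludes flatness. Among the connected open subsets of $\{W\neq0\}$, choose $U$ with $\dim\Sol(U)$ maximal. Then every solution on a connected open subset of $U$ extends to $U$. Let $V=\Sol(U)$, which we may assume to be non-zero. After shrinking $U$, the numbers $c=c(V(x))$ and $\dim\supp V(x)$ are constant. Since $\dim\Sol(M)\leq\dim V=\dim V(x)$, it is enough to prove that $\dim V\leq N(n-1,r)$.

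If $c\leq r$, this follows from Lemma \ref{lemAlg}(i).

If $\supp V(x)\neq T_xM$, then after shrinking $U$ again, Lemma \ref{lemD} shows that $V$ is exactly the space of $D$-parallel symmetric tensors. So $V(x)$ is closed, being the space of invariants of the holonomy group of $D$. Its support has dimension at most $n-1$, and Proposition \ref{propInv} gives the bound.

Suppose finally that $c>r$ and $\supp V(x)=T_xM$. Propositions \ref{propEval} and \ref{propTop} give
\[
c\leq n-2,
\]
because $c=n-1$ would produce a local solution of rank greater than $r$. Choose a curved regular covector $\varphi$ at some $p\in U$, and let $V_1$ and $U'$ be as in Lemma \ref{lemProp}. Shrink $U'$ to a ball on which the common kernel of $V_1$ has constant dimension. This kernel then has a nowhere vanishing smooth section, and Lemma \ref{lemD} gives a connection $D$ on $U'$ for which the elements of $V_1$ are parallel.

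Take $p'\in U'$ and a regular covector $\varphi'$ annihilated by $V_1(p')$. Let $\overline V$ be the space of all $D$-parallel symmetric tensors on $U'$ which annihilate $\varphi'$ at $p'$. Then $\overline V$ contains $V_1|_{U'}$, and $\overline V(p')$ is closed. The elements of $\overline V$ are solutions, so they extend to $U$, and
\[
\overline V(p')\subset V(p')_{\varphi'} .
\]
By Lemma \ref{lemAlg}(i) and (ii), $\overline V(p')$ has support of dimension at most $c-1$ and rank at most $r-2$. Proposition \ref{propInv} now yields
\[
\dim V(p)_\varphi=\dim V_1\leq\dim\overline V\leq N(c-1,r-2).
\]
Lemma \ref{lemStep}, applied to $V(p)$, gives $\dim V\leq N(c+1,r)\leq N(n-1,r)$. Sharpness is shown in Example 1 below.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmC}.}
In the flat case $V$ is a subspace of $S^2\R^{n+1}$ of rank at most $r$. In the non-flat case $V\cong V(p)$ and $c(V(p))\leq n-1$ at any point where $W\neq0$. Both bounds follow from Corollary \ref{corMesh}. They are attained by the spaces $A\odot\R^m+S^2C$ of Section \ref{secAlg}: on $\mathbb{RP}^n$ with $m=n+1$, and in a non-flat Newtonian structure with $m=n-1$.

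For the last statement take $r=n-1$. We have $d(n-1,n-1)=n(n-1)/2$. The bracket in (\ref{defd}) is convex in $j$, so for $d(n+1,n-1)$ it suffices to compare $j=0$ with $j=s$. For $n=2s+1$ the latter gives $(3s^2+5s)/2$, which exceeds $n(n-1)/2$ only for $s=1,2$, with values $4$ and $11$. For $n=2s+2$ it gives $(3s^2+7s+2)/2\leq n(n-1)/2$.
\hfill$\Box$

\section{Examples}\label{secEx}

\subsection*{Example 1. Extremal structures for every rank}

Let $Y=\operatorname{diag}(y_1,\dots,y_{n-1})$ be a constant matrix with $y_1=0$ or $\tr Y\neq0$. On $\R^n$, with coordinates $(x^1,\dots,x^{n-1},t)$, consider the special connection whose non-zero symbols are
\[
\Gamma^i_{ti}=\Gamma^i_{it}=y_i\,x^1\ \ (\text{no sum}),\qquad\Gamma^1_{tt}=x^2,\qquad\Gamma^t_{tt}=-x^1\tr Y,
\]
where $x^2$ is the second coordinate. We claim that its solutions, on any connected open set, are exactly
\begin{equation}\label{exsol}
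\sigma=\sum_{i,j}\sigma^{ij}\,\p_i\otimes\p_j,\qquad\sigma^{ij}=\text{const},\qquad(y_i+y_j)\sigma^{ij}=0 .
\end{equation}
These tensors are parallel. For the converse, let $\varphi=\xi+\tau\,dt$ with $\xi=\xi_i\,dx^i$. Put $\nu_i=-(x^1)^2y_i(y_i+\tr Y)$. Then
\begin{align*}
\varphi\circ R(\p_1,\p_2)&=y_2\xi_2\,dt,\\
\varphi\circ R(\p_2,\p_t)&=(\xi_1+\nu_2\xi_2)\,dt,\\
\varphi\circ R(\p_1,\p_t)&=\xi\circ Y+(\nu_1\xi_1-\tau\tr Y)\,dt .
\end{align*}
Taking $u=\xi_1\p_2-\xi_2\p_1$ and $v=\p_t-(\tau/\xi_1)\p_1$ in (\ref{key}) gives the polynomial identity
\[
Q\,\sigma(\varphi,dt)=\xi_2\,\sigma(\varphi,\xi\circ Y),\qquad Q=\xi_1^2+(\nu_2-\nu_1)\xi_1\xi_2+(y_2+\tr Y)\tau\xi_2 .
\]
Since $\xi_2$ does not divide $Q$, we have $\sigma(\varphi,dt)=k\xi_2$ and $kQ=\sigma(\varphi,\xi\circ Y)$ for some function $k$. The coefficients of $\xi_1^2$ and $\tau\xi_2$ give $k=y_1\sigma^{11}$ and $k\tr Y=0$. So $k=0$, which means that $\sigma\,dt=0$ and $(y_i+y_j)\sigma^{ij}=0$. As in the proof of Lemma \ref{lemD}, $\mu=-\sigma\nabla_{\p_t}dt$, and this vanishes because $\nabla_{\p_t}dt$ is a multiple of $dt$. Hence $\sigma$ is parallel, and (\ref{exsol}) follows.

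Two choices of $Y$ establish the sharpness of Theorem \ref{thmB}.
\begin{itemize}
\item Let $y_1=\dots=y_r=0$ and let the other $y_i$ equal $1$. The solution space is $S^2\R^r$, of rank $r$ and dimension $r(r+1)/2$. For $r=n-1$ this is a non-flat Newtonian structure.
\item If $s(n-1-s)>r(r+1)/2$, then $n-1>2s$. Let $y_1=\dots=y_s=1$ and let the other $y_i$ equal $-1$, so that $\tr Y\neq0$. The solutions are spanned by $\p_i\odot\p_j$ with $i\leq s<j$. They have rank at most $2s$ and form a space of dimension $s(n-1-s)$.
\end{itemize}
In the second case the two factors of $\p_i\odot\p_j$ are recurrent with opposite one-forms. Such pairs also appear in Eastwood's analysis \cite{East}, where three of them force flatness for $n=3$.

\subsection*{Example 2. The threshold in Theorem \ref{thmA}}

The Riemannian product $S^2\times\R^{n-2}$ has $(n-1)(n-2)/2+1$ independent parallel symmetric tensors. It is metrisable and nowhere projectively flat, hence nowhere Newtonian. So the threshold in part 2 of Theorem \ref{thmA} cannot be lowered. That part also recovers the bound of Mike\v{s}.

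\subsection*{Example 3. Local and global solutions}

Write $\R^n=A\oplus B$ with $\dim A=s\geq1$ and $\dim B=k\geq s+2$. Let $M$ be the quotient of $\R^n\setminus\{0\}$ by the linear map that acts as $2^{k-s-1}$ on $A$ and as $2^{k-s+1}$ on $B$. This is a flat projective manifold. Its holonomy in $SL(n+1,\R)$ is generated by the map with eigenvalues $1/2$, $2$ and $2^{s-k}$ on the summands of $A\oplus B\oplus\R$. Hence $\Sol(M)=A\odot B$ has rank $2s$ and dimension $s(n-s)$. For $n>3s+1$ this exceeds the bound of Theorem \ref{thmB}, so the rank hypothesis there must be imposed on local solutions.

\section{Concluding remarks}

The local problem raised in \cite{Con} is now settled for all $n\geq3$ and all $r<n$, both for the full solution space and for its linear subspaces. For $r=n-1$, Theorem \ref{thmA} also gives the sharp bound for the global solutions on any connected manifold. For $r\leq n-2$, Example 3 shows that topology can raise the dimension when the rank condition is imposed only on global solutions. Theorem \ref{thmC} bounds the dimension in that setting, but we have not determined its optimal value.

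\begin{thebibliography}{10}

\bibitem{BDE} R.~Bryant, M.~Dunajski and M.~Eastwood. Metrisability of two-dimensional projective structures. {\em J. Differential Geom.}, 83:465--500, 2009.

\bibitem{Con} F.~Contatto. {\em Vortices, Painlev\'e integrability and projective geometry}. PhD thesis, University of Cambridge, 2018. arXiv:1804.02585.

\bibitem{dSP} C.~de Seguins Pazzis. Large spaces of symmetric or alternating matrices with bounded rank. arXiv:1603.08560, 2016.

\bibitem{DE} M.~Dunajski and M.~Eastwood. Metrisability of three-dimensional path geometries. {\em Eur. J. Math.}, 2:809--834, 2016.

\bibitem{East} M.~Eastwood. Metrisability of three-dimensional projective structures. arXiv:1712.06191, 2017.

\bibitem{EM} M.~Eastwood and V.~Matveev. Metric connections in projective differential geometry. In {\em Symmetries and Overdetermined Systems of Partial Differential Equations}, IMA Vol. Math. Appl. 144, pages 339--350. Springer, 2008.

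\bibitem{Fla} H.~Flanders. On spaces of linear transformations with bounded rank. {\em J. London Math. Soc.}, 37:10--16, 1962.

\bibitem{KM} B.~Kruglikov and V.~Matveev. Submaximal metric projective and metric affine structures. arXiv:1304.4426, 2013.

\bibitem{LR} R.~Loewy and N.~Radwan. Spaces of symmetric matrices of bounded rank. {\em Linear Algebra Appl.}, 197/198:189--215, 1994.

\bibitem{Mesh} R.~Meshulam. On two extremal matrix problems. {\em Linear Algebra Appl.}, 114/115:261--271, 1989.

\end{thebibliography}

\end{document}
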